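\documentclass[aps,prx,preprint,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Tmax}{T_{\mathrm{max}}}
\newcommand{\Trun}{T_{\mathrm{runtime}}}
\newcommand{\cd}[1]{\lVert #1\rVert}
\newcommand{\Hel}{\mathsf{H}^2}

\begin{document}

\title{Heisenberg-limited energies from a doubly logarithmic number of distinct circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical evidence indicates that sparse quantum prolate diagonalization (sparse QPD) [arXiv:2611.22834] recovers energies from $\Oh(\log N_s)$ of the $N_s$ points of a time grid when the autocorrelation function has low rank. We prove that $\Oh(r\log\log N_s)$ points of the same grid suffice at rank $r$, up to an additive term independent of $N_s$. The points are chosen in advance, no spectral gap is needed, and the total evolution time is Heisenberg limited. A matching lower bound holds even for adaptive protocols. For a single level we find the complete trade-off: with $m$ sampled times, maximal time $N_s$ and total time $R$, the optimal error is $\Theta(R^{-1+2^{-m}}+(N_sR)^{-1/2})$. At the depth and runtime of sparse QPD, three points therefore give the optimal order of error, and two do not. For times chosen in advance, a small weight $\delta$ outside the $r$ levels adds a term $\Theta(r\log N_s/\log(1/\delta))$ to the optimal count.
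\end{abstract}

\maketitle

\section{Introduction}

Single-ancilla phase estimation obtains molecular energies from Hadamard-test measurements of an autocorrelation function. Its cost is usually expressed by the longest evolution time and the total evolution time. A third cost is the number of different times that are sampled, since each of them calls for circuits of its own to be compiled and loaded on the device.

In the established methods with Heisenberg scaling, this number grows at least logarithmically with the inverse error $1/\eps$. Robust phase estimation uses a geometric sequence of times~\cite{higgins,kimmel,ni}, and its extensions to several eigenvalues choose such a sequence adaptively~\cite{dutkiewicz,li}. Filtered random sampling~\cite{lintong,qmegs} and compressed sensing~\cite{yi,corni} draw logarithmically or polylogarithmically many times. Quantum prolate diagonalization (QPD)~\cite{qpd}, whose cost for weakly correlated molecules is analyzed in Ref.~\cite{leimkuhler}, originally measured a full grid of $N_s$ points. Castaldo \textit{et al.}~\cite{sparse} recently combined it with Hankel matrix completion~\cite{cai} and observed numerically that $\Oh(\log N_s)$ points are enough for a signal of low rank. They note that the available recovery guarantee, which needs order $r^2\log N_s$ points at rank $r$, does not cover shot noise.

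In this paper, we reduce the count to $\Oh(r\log\log N_s)$ and prove that the energies are recovered under shot noise. The total evolution time is $\Oh(1/\eps)$, with no factor logarithmic in $\eps$, and the levels may be arbitrarily close. The gain has a simple origin. A short circuit is cheap and can be repeated very often. Its phases are then known so precisely that the next circuit can be much longer without creating an ambiguity. With several levels, the difficulty is to retain this precision from only $\Oh(r)$ samples when levels cluster. We do so with a positivity test on two shifted arithmetic progressions.

Our second contribution is to show that the count is optimal. Fisher-information bounds~\cite{dutkiewicz,kimura,sparse} are local and are blind to the ambiguities that force the use of several times. We give a global bound that also applies to biased and adaptive protocols. A further bound quantifies the effect of residual spectral weight and identifies when a logarithmic count cannot be avoided.

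Several of the ingredients have precedents. Schedules of doubly logarithmic length occur in adaptive sparse recovery~\cite{ipw} and in batched bandits~\cite{perchet,gao}. The closest quantum analogue we know is the adaptive cascade of spin-squeezed states of Pezz\`e and Smerzi~\cite{pezze}. It estimates one phase with error exponent $1-1/(2\cdot3^K)$ in $K+1$ steps, using many entangled ancillas. Shifted progressions were used against aliasing by Cuyt and Lee~\cite{cuyt}, and dilations that avoid collisions appear in Refs.~\cite{hikp,katz,li}. Our test is a thresholded form of Capon's estimator~\cite{capon}.

Sec.~\ref{sec:theory} sets out the model and the sampling designs. Sec.~\ref{sec:results} states the guarantees and the lower bounds and compares them with sparse QPD. We close with the limitations of the analysis. All proofs are given in the appendices.

\section{Theory}
\label{sec:theory}

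Secs.~\ref{sec:model} and~\ref{sec:hadamard} define the estimation task and its costs. Sec.~\ref{sec:ladder} gives the design for one level. Sec.~\ref{sec:test} introduces the test for several levels, from which Sec.~\ref{sec:algorithm} builds the general algorithm.

\subsection{Low-rank autocorrelation functions}
\label{sec:model}

We take the spacing of the QPD grid as the unit of time, so that grid points are integers and energies are phases. The distance from $x$ to $2\pi\mathbb Z$ is written $\cd{x}$, and all energy errors refer to this distance. We often use $\frac2\pi\cd{x}\le|e^{ix}-1|\le\cd{x}$.

The function $C(t)=\langle\Phi|e^{-iHt}|\Phi\rangle$ has \emph{rank $r$ and residual $\delta$} if there are levels $E_1,\dots,E_r$ and weights $p_n\ge0$, with $\sum_np_n\le1$, such that
\begin{equation}
\Bigl|C(k)-\sum_{n=1}^rp_ne^{-ikE_n}\Bigr|\le\delta\qquad\text{for all }k\in\mathbb Z.
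\label{eq:model}
\end{equation}
This holds whenever $r$ eigenstates carry all but $\delta$ of the weight of $|\Phi\rangle$. The bounds $r$ and $\delta$ are known, while the levels and weights are not. Terms divided by $\ln(1/\delta)$ or $\ln(1/(8\delta))$ are read as zero when $\delta=0$.

Given a threshold $p\in(0,1]$, a protocol has \emph{error $\eps$} if, with probability at least $2/3$, it returns a list such that
\begin{enumerate}
\item[(a)] every level with $p_n\ge p$ is within $\eps$ of a listed point;
\item[(b)] the levels within $\eps$ of any listed point have total weight at least $p/4$.
\end{enumerate}
For $r=1$ we take $p\le 1-\delta$, and the task is simply to estimate $E_1$ within $\eps$.

\subsection{Hadamard-test data and their cost}
\label{sec:hadamard}

One shot at time $t>0$ with ancilla phase $\varphi$ gives $\pm1$ with probability $\frac12(1\pm\mathrm{Re}[e^{i\varphi}C(t)])$. Averaging $S$ shots for each of the real and imaginary parts gives an estimate $\tilde C(t)$. By Hoeffding's inequality,
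\begin{equation}
\Pr\bigl[|\tilde C(t)-C(t)|>\eta\bigr]\le4e^{-S\eta^2/4}.
\label{eq:hoeffding}
\end{equation}
We set $\tilde C(0)=1$ and $\tilde C(-t)=\tilde C(t)^*$.

The runtime $\Trun$ is the sum of $t$ over all shots, the depth $\Tmax$ is the largest $t$, and $m$ is the number of distinct times. Our designs use two circuits per time. They sample integer times only, so they also apply to the eigenphases of a fixed Trotter step. They are \emph{non-adaptive}, meaning that all times are drawn before any measurement.

\subsection{A sampling ladder for one level}
\label{sec:ladder}

Let $r=1$ and $\delta\le1/16$. Fix an integer depth $N_s\ge1$ and a budget $R>N_s$, and put $w=R/N_s$. Starting from $k_0=N_s$, define
\begin{equation}
Y_i=\min\Bigl\{4w^{2^{i-1}},\frac1{4\delta}\Bigr\},\qquad
Z_i=\min\{Y_i,k_{i-1}\},\qquad
k_i=\Bigl\lceil\frac{k_{i-1}}{Z_i}\Bigr\rceil,
\label{eq:ladder}
\end{equation}
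and stop at the first index $I$ with $k_I=1$. At time $k_i$, take $S_i=\lceil4(i+3)\eta_i^{-2}\rceil$ shots per circuit, where $\eta_0=1/(4\sqrt w)$ and $\eta_i=1/(4Z_i)$ for $i\ge1$.

The phases $\phi_i=-\arg\tilde C(k_i)$ are unwrapped as in robust phase estimation~\cite{higgins,kimmel}:
\begin{equation}
\hat E^{(I)}=\phi_I,\qquad
\hat E^{(i-1)}=\hat E^{(i)}+\frac{[\phi_{i-1}-k_{i-1}\hat E^{(i)}]}{k_{i-1}}.
\label{eq:unwrap}
\end{equation}
Here $[\,\cdot\,]$ is the representative modulo $2\pi$ in $(-\pi,\pi]$. The output is $\hat E^{(0)}$.

\subsection{A positivity test for several levels}
\label{sec:test}

For integers $1\le d'\le d$, consider the $2(r+1)$ offsets $\lambda=ad+bd'$, indexed by $0\le a\le r$ and $b\in\{0,1\}$. Define
\begin{equation}
G_{\lambda\lambda'}=\tilde C(\lambda-\lambda'),\qquad v(E)_\lambda=e^{-i\lambda E}.
\end{equation}
The matrix $G$ estimates the overlaps of the states $e^{-iH\lambda}|\Phi\rangle$. It involves at most $3r+1$ positive times, none larger than $(r+1)d$. A candidate energy $E$ \emph{passes the test} $(d',d,\eta)$ if
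\begin{equation}
G+6(r+1)\eta\,\mathbb I\ \succeq\ \frac p2\,v(E)v(E)^\dagger .
\label{eq:test}
\end{equation}
For accurate data and a suitable $d$, candidates close to a level of weight at least $p$ pass. Conversely, every passing $E$ has $\cd{d'(E-E_n)}<\pi d'/d$ for some $n$ (Lemma~\ref{lem:test}). The test thus determines the phases at time $d'$ to within $\pi d'/d$. The required noise level is quadratic in $d'/d$, however the levels are clustered.

A step $d$ is suitable if it does not map distant levels to nearby phases. A uniformly random integer fails in this respect, since two levels that differ by $\pi$ collide for every even $d$. We therefore use the distribution $\mathcal U(D,\gamma)$ that is uniform on the integers in $(D,2D]$ with no prime factor at most $1/\gamma$.

\subsection{Sieve algorithm}
\label{sec:algorithm}

Algorithm~\ref{alg:sieve} applies these tests to a mesh of candidates until the number of survivors is bounded independently of $\eps$. It then checks the survivors by filtered random sampling, as in Refs.~\cite{lintong,qmegs}. That step normally costs $\log(1/\eps)$ samples because of a union bound over the whole mesh. After the sieve, a number independent of $\eps$ is enough. We set
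\begin{equation}
\ell_*=A\,r\,\bigl(r+\ln(1/p)\bigr),
\end{equation}
where $A$ is a sufficiently large absolute constant.

\begin{algorithm}[H]
\caption{Sieved sparse sampling}
\label{alg:sieve}
\begin{algorithmic}[1]
\State Set $s=\lceil\log_4(8/p)\rceil$ and $M=\lceil2\pi/\eps\rceil$. Take $4sM$ equally spaced candidates on the circle.
\State Set $\ell_0=\ln(1/\eps)$. For $j=1,2,\dots$, as long as $\ell_{j-1}>\ell_*$, set $g_j=\frac1{10}\min\{\ell_{j-1},\ln(1/\delta)\}$ and $\ell_j=\ell_{j-1}-g_j$. Let $J\ge0$ be the number of these stages.
\State Set $D_j=e^{-\ell_j}/\eps$, $\gamma_j=e^{-g_j/(4r)}$ and $\eta_j=e^{-3g_j}$.
\State For each $j=1,\dots,J$, repeat 12 times with independent draws: take $d'\sim\mathcal U(D_j,e^{-g_j})$ and $d\sim\mathcal U(\pi e^{g_j}D_j,\gamma_j)$, measure $G$ with $\lceil4\ell_j\eta_j^{-2}\rceil$ shots per circuit, and delete the candidates that fail the test $(d',d,\eta_j)$.
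\State Set $K=3300\,rs\,e^{\ell_J}$ and $n_f=\lceil256p^{-2}\ln(100K)\rceil$. Draw $n_f$ independent copies $k_i$ of $\sum_{l=1}^s(u_l-u_l')$, where all $u_l,u_l'$ are independent and uniform on $\{0,\dots,M-1\}$. For each $i$, obtain an estimate $y_i$ of $C(k_i)$ from one new shot per circuit.
\State Return the surviving candidates $E$ with $n_f^{-1}\sum_i\mathrm{Re}(y_ie^{ik_iE})\ge5p/8$.
\end{algorithmic}
\end{algorithm}

No time or shot count depends on a measurement outcome, so all circuits can be submitted as one batch. The classical work is polynomial in $r$ and $1/p$, and linear in $1/\eps$ up to logarithms.

\section{Results}
\label{sec:results}

Implied constants are absolute unless subscripts indicate otherwise.

\subsection{Doubly logarithmic sampling reaches the Heisenberg limit}

We begin with rank one, the completion rank used in the calculations of Ref.~\cite{sparse}.

\begin{theorem}
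\label{thm:one}
Let $r=1$, $\delta\le1/16$ and $R>N_s\ge1$. The ladder of Sec.~\ref{sec:ladder} has $\Tmax=N_s$, $\Trun=\Oh(R)$ and error $\frac12(N_sR)^{-1/2}+2\delta/N_s$. Its number of sampled times satisfies
\begin{equation}
m\le1+\Bigl\lceil\log_2\frac{\ln R}{\ln(R/N_s)}\Bigr\rceil+\frac{\ln N_s}{\ln(1/(8\delta))}.
\label{eq:m-one}
\end{equation}
\end{theorem}

The choice $R=2N_s$ gives Heisenberg scaling, with $\log_2\log_2N_s+\Oh(1)$ times when $\delta=0$. The next theorem extends this to every rank.

\begin{theorem}
\label{thm:many}
Let $r\ge1$, $p\in(0,1]$, $\delta\le e^{-\ell_*}$ and $\eps\le1/10$. On every signal of rank $r$ and residual $\delta$, Algorithm~\ref{alg:sieve} satisfies (a) and (b) with probability at least $0.9$. Its costs are
\begin{gather}
m=\Oh\Bigl(r\ln\ln\frac1\eps+r\,\frac{\ln(1/\eps)}{\ln(1/\delta)}+\frac{\ell_*}{p^2}\Bigr),
\label{eq:m-many}\\
\Tmax=\Oh\Bigl(\frac{\ln(2/p)}{\eps}\Bigr),\qquad
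\Trun=\Oh\Bigl(\frac{\ell_*\ln(2/p)}{p^2\,\eps}\Bigr).
\end{gather}
\end{theorem}

The theorem assumes no gap, and it allows levels of arbitrarily small weight among the $r$ levels. When the levels are resolved on the grid, further accuracy can be obtained from more shots at fixed depth.

\begin{corollary}
\label{cor:depth}
For every $r$ and $p$ there is a constant $B$ with the following property. Let $N_s\ge B$, $\eps\le1/N_s$ and $\delta\le N_s\eps/B$. Suppose that all $r$ levels have weight at least $p$ and mutual distance at least $B/N_s$. Then a non-adaptive protocol on the grid $\{1,\dots,N_s\}$ has error $\eps$, with
\begin{equation}
m=\Oh\Bigl(r\ln\ln N_s+\frac{r\ln N_s}{\ln(1/\delta)}\Bigr)+\Oh_{r,p}(1),\qquad
\Trun=\Oh_{r,p}\Bigl(\frac1{N_s\eps^2}\Bigr).
\end{equation}
\end{corollary}

This runtime meets the Cram\'er--Rao scaling $\Trun\Tmax\eps^2\gtrsim1$ of Ref.~\cite{kimura}. Theorem~\ref{thm:one} is proved in Appendix~\ref{app:one}, and the other two statements in Appendix~\ref{app:many}.

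\subsection{The number of sampled times is optimal}

The lower bounds allow arbitrary real times, arbitrary ancilla phases, internal randomness and any classical processing. A protocol takes a bounded number of shots and respects its resource limits for every sequence of outcomes. The first bound is caused by shot noise alone.

\begin{theorem}
\label{thm:lower}
Let $\delta=0$, $p\le1/r$, $N_s,R\ge1$ and $\sigma=\min\{1,2/r\}$. Consider a protocol, possibly adaptive, that uses at most $m$ distinct times and has $\Tmax\le N_s$ and $\Trun\le R$. If it has error $\eps$ on all signals of rank $r$, then, for an absolute constant $c>0$,
\begin{equation}
\eps\ge\frac c{r^3}\Bigl(R^{-1+(1+\sigma)^{-m}}+(N_sR)^{-1/2}\Bigr).
\label{eq:lower}
\end{equation}
\end{theorem}

We may take $c\le1/3$. Inserting $R=\kappa/\eps$ with $\kappa\ge1$ and $\eps<1$ gives
\begin{equation}
m\ge\frac1{\ln(1+\sigma)}\,\ln\frac{\ln(1/\eps)}{\ln(\kappa r^3/c)},\qquad\text{where}\quad\frac1{\ln(1+\sigma)}\ge\frac r2 .
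\label{eq:m-lower}
\end{equation}
Order $r\ln\ln(1/\eps)$ times are therefore needed as $\eps\to0$, even if the Heisenberg limit is relaxed by a polylogarithmic factor. For one level, the upper and lower bounds agree for every $m$.

\begin{corollary}
\label{cor:exact}
For an eigenstate, integers $m,N_s\ge1$ and $R\ge1$, the least error attainable with at most $m$ distinct times, $\Tmax\le N_s$ and $\Trun\le R$ is
\begin{equation}
\Theta\bigl(R^{-1+2^{-m}}+(N_sR)^{-1/2}\bigr),
\label{eq:exact}
\end{equation}
with or without adaptivity. In particular, for any sufficiently large constant $\kappa$, the least number of times compatible with $\Trun\le\kappa/\eps$ is $\log_2\log_2(1/\eps)+\Oh_\kappa(1)$.
\end{corollary}

The second bound is caused by the residual and holds at any runtime.

\begin{theorem}
\label{thm:residual}
Let $0<\delta\le1/2$ and $p\le(1-\delta)/r$. Suppose that a protocol draws a set of at most $m$ times in advance, and has error $\eps$ whenever $r$ eigenstates carry all but $\delta$ of the weight. Then
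\begin{equation}
m\ge\frac{r\,\ln(1/(12r\eps))}{4\ln(1/\delta)}.
\end{equation}
\end{theorem}

These statements are proved in Appendix~\ref{app:lower}. To combine them with Theorem~\ref{thm:many}, fix $r$, a threshold $p\le1/(2r)$ and a sufficiently large $\kappa=\kappa(r,p)$. For all $\delta\le e^{-\ell_*}$ and all sufficiently small $\eps$, the least number of times used by a non-adaptive protocol with $\Trun\le\kappa/\eps$ is
\begin{equation}
\Theta\Bigl(r\ln\ln\frac1\eps+r\,\frac{\ln(1/\eps)}{\ln(1/\delta)}\Bigr).
\label{eq:summary}
\end{equation}

\subsection{Comparison with sparse QPD}

Sparse QPD samples $\Theta(\ln N_s)$ points with $\Theta(\sqrt{N_s\ln N_s})$ shots each~\cite{sparse}. With uniform sampling, its expected runtime is $R=\Theta((N_s\ln N_s)^{3/2})$. For this budget $\ln R/\ln(R/N_s)$ tends to $3$, so the first two terms of Eq.~\eqref{eq:m-one} sum to $3$ for large $N_s$.

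On a signal of exact rank one, \emph{three} grid points thus give the optimal error $\Theta((N_sR)^{-1/2})$ within the same depth and runtime. By Eq.~\eqref{eq:exact}, two points cannot do better than order $(N_s\ln N_s)^{-9/8}$, which is asymptotically larger.

The sufficient condition given in Ref.~\cite{sparse} for using rank one is a residual below the noise level. For shot noise under their schedule, it implies $\delta\le N_s^{-1/4}$ for large $N_s$. The last term of Eq.~\eqref{eq:m-one} is then eventually below $5$. At most \emph{seven} points give error $\Oh(N_s^{-5/4})$ in this regime.

If instead $\delta$ stays fixed as $\eps\to0$, Theorem~\ref{thm:residual} shows that a logarithmic count is necessary in the worst case. What remains of the improvement is the factor $1/\ln(1/\delta)$, by which better state preparation reduces the number of circuits.

\section{Conclusions}

We determined how many distinct Hadamard-test circuits are needed to estimate the levels of a low-rank autocorrelation function at the Heisenberg limit. The answer is $\Theta(r\log\log(1/\eps))$ for an exact rank, and Eq.~\eqref{eq:summary} gives the effect of a small residual. The optimal order is reached on the QPD grid with times fixed in advance. The classical processing differs from that of sparse QPD, and we make no claim about Hankel completion on these samples.

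The analysis has several limitations. First, it is entirely theoretical and the constants have not been optimized. For $r>1$, the additive term in Eq.~\eqref{eq:m-many} and the condition $\delta\le e^{-\ell_*}$ make the gain asymptotic. Second, the saving in circuits is paid for by many shots on the shortest ones. The total number of shots is at most $\Trun$, so a fixed preparation cost per shot preserves the scaling, but it may matter in practice. Third, hardware noise is covered only insofar as it stays within the bound $\delta$ at the sampled times. Finally, Theorem~\ref{thm:residual} assumes times drawn in advance and allows residual levels close to the dominant ones. We leave open whether adaptivity or a promised gap reduces that term.

\appendix

\section{Analysis of the ladder}
\label{app:one}

We prove Theorem~\ref{thm:one}. Note that $Y_i\ge4$ and $2\le Z_i\le k_{i-1}$. The sequence $k_i$ therefore decreases strictly, and
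\begin{equation}
k_{i-1}/Z_i\le k_i\le2k_{i-1}/Z_i .
\label{eq:ratio}
\end{equation}
For $1\le i<I$ we have $k_i>1$, and hence $Z_i=Y_i$.

\textit{Error.} By Eq.~\eqref{eq:hoeffding}, all samples satisfy $|\tilde C(k_i)-C(k_i)|\le\eta_i$, except with probability $\sum_{i\ge0}4e^{-i-3}<1/3$. Eq.~\eqref{eq:model} at $k=0$ gives $p_1\ge15/16$. Thus
\[
\cd{\phi_i-k_iE_1}\le\arcsin\frac{\delta+\eta_i}{p_1}\le\beta_i:=2(\delta+\eta_i).
\]
We have $\beta_0<1$. For $i\ge1$ we have $\delta\le\eta_i$, so $\beta_i\le1/Z_i$.

We show by downward induction that $\cd{\hat E^{(i)}-E_1}\le\beta_i/k_i$. This is clear for $i=I$. Given the claim at $i$, choose the representative of $E_1$ nearest to $\hat E^{(i)}$. Modulo $2\pi$,
\[
\phi_{i-1}-k_{i-1}\hat E^{(i)}\equiv k_{i-1}(E_1-\hat E^{(i)})+\xi,\qquad|\xi|\le\beta_{i-1}.
\]
The right side has modulus at most $Z_i\beta_i+\beta_{i-1}\le2<\pi$, so it equals the bracket in Eq.~\eqref{eq:unwrap}. Hence $\hat E^{(i-1)}=E_1+\xi/k_{i-1}$. At $i=0$ we obtain the stated error $\beta_0/N_s$.

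\textit{Runtime.} Put $a_i=k_{i-1}Z_i$. Both branches of the minimum in Eq.~\eqref{eq:ladder} give $Y_{i+1}\le Y_i^2/4$. For $1\le i<I$, Eq.~\eqref{eq:ratio} then yields $a_{i+1}/a_i\le2Y_{i+1}/Y_i^2\le1/2$. Also $a_1\le4R$ and $k_iZ_i^2\le2a_i$. Therefore
\[
\Trun=2\sum_iS_ik_i=\Oh\Bigl(R+\sum_{i\ge1}(i+3)a_i\Bigr)=\Oh(R).
\]

\textit{Number of times.} If $N_s=1$, then $m=1$. Otherwise consider the steps $1\le i<I$. Those with $Y_i=4w^{2^{i-1}}$ form an initial segment, of length $I_1$ say. By Eq.~\eqref{eq:ratio},
\[
1<k_{I_1}\le N_sw^{-(2^{I_1}-1)}=Rw^{-2^{I_1}},
\]
so $I_1+1\le\lceil\log_2(\ln R/\ln w)\rceil$. Each of the other $I_2$ steps divides $k_i$ by at least $1/(8\delta)$, so $I_2\le\ln N_s/\ln(1/(8\delta))$. Since $m=I_1+I_2+2$, Eq.~\eqref{eq:m-one} follows. \qed

\section{Analysis of the sieve}
\label{app:many}

\subsection{Random steps rarely cause collisions}

We use one standard fact from number theory. There is an absolute $c_0>0$ such that, for all $2\le Q\le D$, at least $c_0D/\ln Q$ integers in $(D,2D]$ have no prime factor at most $Q$. When $\ln D/\ln Q$ exceeds a large constant, this follows from the fundamental lemma of sieve theory~\cite{hr} and Mertens' estimate. Otherwise the primes in $(D,2D]$ suffice, by Chebyshev's bound.

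\begin{lemma}
\label{lem:hash}
There is an absolute $c_1\ge1$ such that, for $0<\gamma\le1/2$, $D\ge1/\gamma$, any real $x$ and $d\sim\mathcal U(D,\gamma)$,
\[
\Pr\bigl[\,\cd{dx}\le2\gamma<d\cd{x}\,\bigr]\le c_1\sqrt\gamma .
\]
\end{lemma}

\begin{proof}
Dirichlet's theorem gives coprime $a,q$ with $1\le q\le8D$ and $|x/2\pi-a/q|\le1/(8Dq)$. If $q=1$, then $d\cd x\le\pi/2$. In that case $\cd{dx}=d\cd x$ and the event is empty.

Let $q\ge2$, and write $da\equiv j\pmod q$ with $|j|\le q/2$. The case $j=0$ means that $q$ divides $d$. This is impossible if $q\le1/\gamma$, and otherwise occurs for at most $2D/q\le2\gamma D$ values of $d$.

If $j\ne0$, then $\cd{dx}\ge2\pi(|j|-\frac14)/q\ge3\pi|j|/(2q)$. The event thus requires $|j|\le\gamma q/2$. This leaves at most $\gamma q$ residue classes for $d$, each with at most $D/q+1\le9D/q$ members in $(D,2D]$.

Altogether at most $11\gamma D$ integers lie in the event. Its probability is at most $11\gamma\ln(1/\gamma)/c_0\le11\sqrt\gamma/c_0$.
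\end{proof}

Call $d$ \emph{$\gamma$-faithful} if, for all $n,n'$,
\[
\cd{d(E_n-E_{n'})}\le2\gamma\quad\Longrightarrow\quad d\,\cd{E_n-E_{n'}}\le2\gamma .
\]
By Lemma~\ref{lem:hash}, a step $d\sim\mathcal U(D,\gamma)$ fails to be $\gamma$-faithful with probability at most $c_1r^2\sqrt\gamma$.

\subsection{What one test reveals}

\begin{lemma}
\label{lem:test}
Suppose that $\delta\le\eta$ and that every sample in $G$ is within $\eta$ of its mean.
\begin{enumerate}
\item[(i)] If $p_n\ge p$ and $(r+1)d\,\cd{E-E_n}\le\sqrt\eta$, then $E$ passes the test $(d',d,\eta)$.
\item[(ii)] Suppose that $d$ is $\gamma$-faithful and that
\begin{equation}
\gamma\le2^{-r}\sqrt p,\qquad
\eta<\frac p{40(r+1)}\Bigl(\frac{d'}d\Bigr)^2\Bigl(\frac\gamma\pi\Bigr)^{2r}.
\label{eq:conditions}
\end{equation}
Then every passing $E$ satisfies $\cd{d'(E-E_n)}<\pi d'/d$ for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
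Let $G_0=\sum_np_nv(E_n)v(E_n)^\dagger$. The entries of the Hermitian matrix $G-G_0$ have modulus at most $2\eta$, so its operator norm is at most $4(r+1)\eta$.

(i) Put $\Delta=v(E)-v(E_n)$. Each entry of $\Delta$ has modulus at most $\sqrt\eta$. Hence
\[
\tfrac p2v(E)v(E)^\dagger\preceq p\,v(E_n)v(E_n)^\dagger+p\,\Delta\Delta^\dagger
\preceq G_0+2(r+1)\eta\,\mathbb I\preceq G+6(r+1)\eta\,\mathbb I .
\]

(ii) If $E$ passes, then every filter $P(x)=\sum_\lambda c_\lambda e^{-i\lambda x}$ on the offsets satisfies
\begin{equation}
\frac p2|P(E)|^2\le\sum_np_n|P(E_n)|^2+10(r+1)\eta\Bigl(\sum_\lambda|c_\lambda|\Bigr)^2 .
\label{eq:filter}
\end{equation}
Assume that $\cd{d'(E-E_n)}\ge\pi d'/d$ for all $n$. We construct a filter that violates Eq.~\eqref{eq:filter}.

Call a level \emph{near} if $\cd{d(E-E_n)}\le\gamma$, and \emph{far} otherwise. Choose any near level $E_*$ and define
\[
P(x)=\frac{e^{-id'x}-e^{-id'E_*}}{e^{-id'E}-e^{-id'E_*}}\;
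\prod_{n\ \mathrm{far}}\frac{e^{-idx}-e^{-idE_n}}{e^{-idE}-e^{-idE_n}} .
\]
If no level is near, omit the first factor. This filter uses only the allowed offsets, equals $1$ at $E$, and vanishes at the far levels. The first denominator has modulus at least $2d'/d$, and the others at least $2\gamma/\pi$. Thus $\sum_\lambda|c_\lambda|\le(d/d')(\pi/\gamma)^r$.

Let $E_l$ be near. Then $\cd{d(E_l-E_*)}\le2\gamma$, and faithfulness gives $\cd{E_l-E_*}\le2\gamma/d$. The first factor therefore has modulus at most $\gamma$ at $E_l$. There are at most $r-1$ other factors, each of modulus at most
\[
1+\frac{|e^{-idE_l}-e^{-idE}|}{|e^{-idE}-e^{-idE_n}|}\le2 .
\]
Hence $|P(E_l)|\le2^{r-1}\gamma\le\sqrt p/2$. The first term on the right of Eq.~\eqref{eq:filter} is at most $p/4$, and the second is below $p/4$ by Eq.~\eqref{eq:conditions}. The left side is $p/2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}}

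\textit{Parameters.} Since $\ln(1/\delta)\ge\ell_*$, every stage satisfies
\[
\ell_*/10\le g_j\le\ell_j/9,\qquad D_j=e^{g_1+\dots+g_j}\ge e^{g_j}.
\]
Lemma~\ref{lem:hash} thus applies to both draws. Moreover,
\[
1<d/d'<2\pi e^{g_j},\qquad d\eps\le2\pi e^{g_j-\ell_j}\le2\pi e^{-8g_j}.
\]
Because $g_j\ge Ar(r+\ln(1/p))/10$, a large absolute $A$ ensures $\delta\le p/8$ and
\begin{gather}
\gamma_j\le2^{-r}\sqrt p,\qquad e^{g_j/2}>160(r+1)\pi^{2r+2}/p,\qquad (r+1)d\eps\le\sqrt{\eta_j},
\label{eq:par1}\\
c_1r^2\sqrt{\gamma_j}\le e^{-g_j/(16r)},\qquad 2\le e^{g_j/(64r)},\qquad c_1re^{-g_j/2}\le e^{-g_j/3}.
\label{eq:par2}
\end{gather}
Also $\delta\le e^{-10g_j}\le\eta_j$. As $\gamma_j^{2r}=e^{-g_j/2}$, the first two inequalities of Eq.~\eqref{eq:par1} imply Eq.~\eqref{eq:conditions}.

\textit{The samples are accurate.} By Eq.~\eqref{eq:hoeffding}, the probability that some sample of some stage $j$ deviates by more than $\eta_j$ is at most $48(3r+1)\sum_je^{-\ell_j}$. The $\ell_j$ exceed $0.9\ell_*$ and are at least $1$ apart, so this is at most $1/50$ for large $A$. Outside this event, Lemma~\ref{lem:test}(i) and Eq.~\eqref{eq:par1} show that the candidate nearest to any level of weight at least $p$ survives.

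\textit{Most tests are faithful.} Give each test of stage $j$ the mass $g_j$, and call the test faithful if its $d$ is $\gamma_j$-faithful. Let $\chi$ be the indicator that it is not. By Eq.~\eqref{eq:par2},
\[
\mathbb E\,e^{\chi g_j/(16r)}\le2\le e^{g_j/(64r)} .
\]
Put $\Gamma_j=g_j+\dots+g_J=\ell_{j-1}-\ell_J$. The tests of stages $j,\dots,J$ are independent and have total mass $12\Gamma_j$. By Markov's inequality, the unfaithful ones have mass above $6\Gamma_j$ with probability at most
\[
\exp\Bigl(\frac{12\Gamma_j}{64r}-\frac{6\Gamma_j}{16r}\Bigr)=e^{-3\Gamma_j/(16r)} .
\]
Since $\Gamma_j\ge(J-j+1)Ar^2/10$, these probabilities sum to at most $1/50$. We now condition on values of all the steps $d$ for which none of these events occurs. The steps $d'$ remain independent, with unchanged distributions.

\textit{Few candidates survive.} Call $E$ \emph{compatible} if $\min_n\cd{d'(E-E_n)}\le2e^{-g_j}$ for every faithful test of every stage $j$. When the samples are accurate, all survivors are compatible by Lemma~\ref{lem:test}(ii).

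Suppose that $E$ is at distance at least $1/D_j$ from every level. In each test of a stage $j'\ge j$ we have $d'\cd{E-E_n}>1$ for all $n$. By Lemma~\ref{lem:hash} and Eq.~\eqref{eq:par2}, $E$ meets the condition of that test with probability at most $e^{-g_{j'}/3}$. The faithful tests of these stages have mass at least $6\Gamma_j$, so $E$ is compatible with probability at most $e^{-2\Gamma_j}$.

There are at most $32s/\eps$ candidates. For $0\le j\le J$, with $D_0=1$, at most $\nu e^{\ell_j}$ of them lie within $\pi/D_j$ of a level, where $\nu=33rs$. For $j=0$ this covers all candidates. Classify each candidate by the least $j\ge1$ for which its distance to the levels is at least $1/D_j$. Class $j$ has at most $\nu e^{\ell_{j-1}}$ members, and at most $\nu e^{\ell_J}$ candidates have no such $j$. The expected number of compatible candidates is therefore at most
\[
\nu e^{\ell_J}+\sum_{j=1}^J\nu e^{\ell_{j-1}-2\Gamma_j}
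=\nu e^{\ell_J}\Bigl(1+\sum_{j=1}^Je^{-\Gamma_j}\Bigr)\le2\nu e^{\ell_J}=\frac K{50}.
\]
Their number exceeds $K$ with probability at most $1/50$.

\textit{The final check.} The random time $k$ of step 5 has characteristic function
\[
F(x)=\mathbb E\,e^{ikx}=\Bigl(\frac{\sin(Mx/2)}{M\sin(x/2)}\Bigr)^{2s}\in[0,1].
\]
If $\cd x\ge\eps$, then $F(x)\le4^{-s}\le p/8$. If $\cd x\le1/(sM)$, then $F(x)\ge1-\frac12\cd x^2\,\mathbb Ek^2\ge11/12$, because $\mathbb Ek^2\le sM^2/6$.

The statistic in step 6 has mean within $\delta\le p/8$ of $\sum_np_nF(E-E_n)$. Its terms are independent, bounded in modulus by $\sqrt2$, and independent of the sieve. By Hoeffding's inequality, it is within $p/8$ of its mean at each of at most $K$ survivors, except with probability $2Ke^{-n_fp^2/256}\le1/50$.

The candidate nearest to a level is within $1/(sM)$ of it. If the level has weight at least $p$, the statistic there is at least $11p/12-p/4>5p/8$, which proves (a). A returned point has $\sum_np_nF(E-E_n)\ge3p/8$, and levels farther away than $\eps$ contribute at most $p/8$. This proves (b). The four failure probabilities sum to less than $0.1$.

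\textit{Costs.} Each stage either multiplies $\ell_j$ by $0.9$ or lowers it by $\ln(1/\delta)/10$. Hence
\[
J\le1+10\ln\ln(1/\eps)+10\,\frac{\ln(1/\eps)}{\ln(1/\delta)} .
\]
Since $\ell_J\le\ell_*$, we have $n_f=\Oh(\ell_*/p^2)$, and $m\le12(3r+1)J+n_f$ gives Eq.~\eqref{eq:m-many}. By Eq.~\eqref{eq:par1}, all times in the sieve are at most $1/\eps$. The runtime of the sieve is
\[
\Oh\Bigl(\frac{r^2}\eps\sum_j\ell_je^{7g_j-\ell_j}\Bigr)
=\Oh\Bigl(\frac{r^2}\eps\sum_j\ell_je^{-2\ell_j/9}\Bigr)=\Oh(1/\eps).
\]
Step 5 has depth at most $sM$ and runtime at most $2n_fsM$. This gives the stated $\Tmax$ and $\Trun$. \qed

\subsection{Proof of Corollary~\ref{cor:depth}}

Throughout, $B$ is taken sufficiently large in terms of $r$ and $p$. Run Algorithm~\ref{alg:sieve} with error $\eps'=c_2\ln(2/p)/N_s$, where the absolute constant $c_2\ge2$ makes its depth at most $N_s$. The gaps exceed $4\eps'$, so the list splits into $r$ groups. These provide points $E_n'$ with $\cd{E_n'-E_n}\le\eps'$.

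Put $\gamma=(20c_1r^2)^{-2}$ and draw $d\sim\mathcal U(\gamma/(8\eps'),\gamma)$ in advance. Then $d=\Theta_{r,p}(N_s)$, $2rd\le N_s$ and $d\eps'\le\gamma/4$. With probability at least $19/20$, $d$ is $\gamma$-faithful. The gap assumption then gives $\cd{d(E_n-E_{n'})}>2\gamma$ for $n\ne n'$.

Measure $C(ad)$ for $1\le a<2r$ to accuracy $\eta=N_s\eps/B\ge\delta$, with total failure probability $1/20$. This takes runtime $\Oh_{r,p}(1/(N_s\eps^2))$, which also bounds the runtime $\Oh_{r,p}(N_s)$ of the first step. Output any energies $\hat E_n$ with $\cd{\hat E_n-E_n'}\le\eps'$ for which some weights $\hat p_n\ge0$ satisfy
\[
\Bigl|\sum_n\hat p_ne^{-iad\hat E_n}-\tilde C(ad)\Bigr|\le2\eta,\qquad0\le a<2r .
\]
The true parameters meet these constraints.

Write $z_n=e^{-idE_n}$ and $\hat z_n=e^{-id\hat E_n}$. The moments $\sum_np_nz_n^a$ and $\sum_n\hat p_n\hat z_n^a$ differ by at most $4\eta$ for $0\le a<2r$. Combine these differences with the coefficients of the polynomial
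\[
(z-\hat z_n)\prod_{n'\ne n}(z-z_{n'})(z-\hat z_{n'}).
\]
It vanishes at all nodes other than $z_n$, and the moduli of its coefficients sum to at most $2^{2r-1}$. Since $d\cd{\hat E_{n'}-E_{n'}}\le\gamma/2$, each of the $2r-2$ factors in the product has modulus at least $\gamma/2$ at $z_n$. Therefore
\[
p\,(\gamma/2)^{2r-2}\,|z_n-\hat z_n|\le2^{2r+1}\eta .
\]
Finally, $d\cd{\hat E_n-E_n}\le\gamma/2<\pi$ implies $\cd{\hat E_n-E_n}\le\pi|z_n-\hat z_n|/(2d)=\Oh_{r,p}(\eps/B)$. This is at most $\eps$. The success probability is at least $0.8$. \qed

\section{Lower bounds on the number of sampled times}
\label{app:lower}

Both theorems are trivial for $\eps\ge1/(3r)$, so we assume $\eps<1/(3r)$. We use the signals
\[
C_{\mathbf E}(t)=\frac1r\sum_{n=1}^re^{-itE_n},\qquad
E_n\in\mathcal I_n=\Bigl[\frac{2n}r,\frac{2n+1}r\Bigr]\subset[0,3].
\]
The intervals are at least $1/r>2\eps$ apart. A list that satisfies (a) and (b) has a point within $\eps$ of $\mathcal I_n$, and any such point is within $\eps$ of $E_n$. A successful run thus estimates every coordinate of $\mathbf E$ within $\eps$.

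\subsection{Distances between measurement records}

For probability distributions, let $\Hel(P,Q)=1-\sum_\omega\sqrt{P(\omega)Q(\omega)}$. This quantity is jointly convex. The pointwise inequality $P\le2Q+2(\sqrt P-\sqrt Q)^2$ gives, for any event $\mathcal A$,
\begin{equation}
P(\mathcal A)\le2Q(\mathcal A)+4\Hel(P,Q).
\label{eq:event}
\end{equation}
We need two further observations.

\textit{One shot.} For the signal value $e^{i\alpha}$, the outcome probabilities are $\cos^2\frac{\alpha+\varphi}2$ and $\sin^2\frac{\alpha+\varphi}2$. Changing $\alpha$ by $\zeta$ gives $\Hel\le1-\cos(\zeta/2)\le\zeta^2/8$, for every $\varphi$. By convexity, the same bound holds for an average of values $e^{i\alpha_n}$ when each angle changes by at most $|\zeta|$.

\textit{Whole records.} Fix the internal randomness, so that the protocol is a finite decision tree with runtime at most $R$ on every branch. Suppose that two models give $\Hel\le\tau t/R$ for every shot of duration $t$. Then their distributions over complete records satisfy $\Hel\le\tau$.

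To see this, we may assume $\tau\le1$ and use induction from the leaves. At a node with remaining budget $R'$ whose next shot has duration $t$, the value of $1-\Hel$ for the rest of the record is at least
\[
\Bigl(1-\frac{\tau t}R\Bigr)\Bigl(1-\frac{\tau(R'-t)}R\Bigr)\ge1-\frac{\tau R'}R .
\]
By averaging, the bound also holds when the internal randomness is included in the record.

\subsection{Proof of Theorem~\ref{thm:lower}}

\textit{The depth term.} This is the usual two-point argument. Compare two admissible vectors that differ by $3\eps$ in every coordinate, and put $T=\min\{N_s,R\}$. The observations above give $\Hel\le9\eps^2TR/8$. The protocol distinguishes the two vectors with probability at least $2/3$ under each, which requires $\Hel\ge1-2\sqrt2/3>1/18$. Hence
\begin{equation}
\eps\ge\tfrac29(N_sR)^{-1/2}\qquad\text{and}\qquad\eps R\ge\tfrac29 .
\label{eq:twopoint}
\end{equation}

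For the other term, draw $\mathbf E$ uniformly from $\prod_n\mathcal I_n$. Fix internal randomness for which the average success probability is at least $2/3$. The idea is that short circuits depend only on a rounded value of $\mathbf E$, while long circuits receive few shots and each reveal few bits. We sort the records by where this division is made, in the manner of the bound for adaptive batch sizes in Ref.~\cite{gao}.

\textit{Thresholds.} Put $\rho=1+\sigma$, and define $u\ge0$ by $e^{u/2}=\max\{1,2r\eps R\}$. For $i\ge0$, set
\begin{gather*}
w_i=(1-\rho^{-1})\rho^{-i},\qquad\tau_i=w_i/12,\qquad b_i=\ln(4/\tau_i),\qquad f_i=(3+\sigma i)b_i,\\
X_i=u+f_i+\sigma\sum_{l<i}X_l,\qquad T_i=Re^{-X_i}.
\end{gather*}
The $w_i$ sum to $1$, and both $f_i$ and $X_i$ are positive and increasing. We claim that
\begin{equation}
X_m>2\ln R .
\label{eq:claim}
\end{equation}
Suppose otherwise. Then $T_iR\ge1$ for all $i\le m$.

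For a record $\omega$, list the values $\ln(R/t)$ of its distinct times as $x_1<x_2<\cdots$, padded with $+\infty$. The \emph{type} of $\omega$ is the least $i\ge0$ with $x_{i+1}\ge X_i$, and it is at most $m$. A record of type $i$ uses exactly $i$ times above $T_i$, and they satisfy $x_l<X_{l-1}$ for $1\le l\le i$.

\textit{Rounded models.} Let $P_{\mathbf E}$ be the true distribution of the record. For each $i\le m$, we define a distribution $P^{(i)}_{\mathbf E}$ by altering the signal as follows.

At times $t\le T_i$, use $C_{\bar{\mathbf E}}(t)$, where $\bar{\mathbf E}$ is $\mathbf E$ rounded to a fixed mesh, with error at most $\sqrt{8\tau_i/(T_iR)}$ in each coordinate. The mesh needs at most
\[
2\sqrt{T_iR/\tau_i}=Re^{(b_i-X_i)/2}
\]
points per coordinate.

At a time $T_i<t\le R$, write $C_{\mathbf E}(t)=e^{i\alpha}$ if $r=1$. If $r\ge2$, write $C_{\mathbf E}(t)=(e^{i\alpha}+e^{i\alpha'})/2$, which is possible because every point of the unit disc is the midpoint of a chord. In both cases there are $r\sigma$ angles. Round each angle, with error at most $\zeta=\sqrt{8\tau_it/R}<1$, to a fixed mesh of
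\[
\lceil\pi/\zeta\rceil\le2\sqrt{R/(\tau_it)}=e^{(b_i+\ln(R/t))/2}
\]
points.

Every shot now differs from the true one by $\Hel\le\tau_it/R$. Hence $\Hel(P_{\mathbf E},P^{(i)}_{\mathbf E})\le\tau_i$.

\textit{A reference distribution.} Let $Q^{(i)}$ be the distribution of the record when $\bar{\mathbf E}$ and the rounded angles for all times $t>T_i$ in the tree are drawn independently and uniformly from their meshes. It does not depend on $\mathbf E$.

The probability of a given record depends only on $\bar{\mathbf E}$ and on the angles at the long times that this record uses. Keeping only the draws that agree with the rounded values for $\mathbf E$, we find for every $\omega$ of type $i$ that
\begin{align*}
P^{(i)}_{\mathbf E}(\omega)
&\le\bigl(Re^{(b_i-X_i)/2}\bigr)^r\exp\Bigl(\frac{r\sigma}2\sum_{l<i}(b_i+X_l)\Bigr)\,Q^{(i)}(\omega)\\
&=\bigl(Re^{-u/2-b_i}\bigr)^rQ^{(i)}(\omega)\ \le\ \tau_i\,(2r\eps)^{-r}\,Q^{(i)}(\omega).
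\end{align*}
The output for a fixed record is correct on a set of vectors $\mathbf E$ of prior probability at most $(2r\eps)^r$. Under $P^{(i)}_{\mathbf E}$, the average probability of succeeding with a record of type $i$ is therefore at most $\tau_i$. By Eq.~\eqref{eq:event}, it is at most $6\tau_i$ under $P_{\mathbf E}$. Summing over the types bounds the success probability by $1/2$. This contradiction proves Eq.~\eqref{eq:claim}.

\textit{Solving the recursion.} We have $X_0=u+f_0$ and $X_i=\rho X_{i-1}+f_i-f_{i-1}$. Summation by parts gives
\[
\rho^{-m}X_m=u+f_0+\sum_{i=1}^m\rho^{-i}(f_i-f_{i-1})\le u+\sum_{i\ge0}w_if_i .
\]
Since $1/r\le\sigma\le1$, we have $b_i\le\ln(96r)+\sigma i$. The geometric weights satisfy $\sum_iw_i\sigma i=1$ and $\sum_iw_i(\sigma i)^2=2+\sigma\le3$. Thus $\sum_iw_if_i\le4\ln(96r)+6$, and Eq.~\eqref{eq:claim} yields
\[
\max\{1,2r\eps R\}=e^{u/2}\ge\frac{R^{\rho^{-m}}}{e^3(96r)^2}.
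\]
By Eq.~\eqref{eq:twopoint}, the left side is at most $\frac92r\eps R$. Together with the depth term, this proves Eq.~\eqref{eq:lower}. \qed

\subsection{Proof of Corollary~\ref{cor:exact}}

The lower bound is Theorem~\ref{thm:lower} with $r=1$. For the upper bound, let $C_0\ge1$ be the runtime constant of Theorem~\ref{thm:one}, and put $R'=R/C_0$. If $R'<2$, the trivial error $\pi$ is of the claimed order. Otherwise apply Theorem~\ref{thm:one} with budget $R'$ and depth
\[
N'=\min\bigl\{N_s,\lfloor(R')^{1-2^{1-m}}\rfloor\bigr\}.
\]
Then $\ln R'/\ln(R'/N')\le2^{m-1}$, so at most $m$ times are used. The error $\frac12(N'R')^{-1/2}$ is of the order in Eq.~\eqref{eq:exact}. The last statement follows from Eq.~\eqref{eq:m-lower} with $\sigma=1$, and from Theorem~\ref{thm:one} with $N_s=\lceil1/\eps\rceil$ and $R=2N_s$. \qed

\subsection{Proof of Theorem~\ref{thm:residual}}

We adapt the layering argument of Do Ba, Indyk, Price and Woodruff~\cite{doba}. In each $\mathcal I_n$, choose $M'\ge1/(3r\eps)$ points spaced by $3\eps$, and let $\mathcal X$ be the product of these sets. Draw $\mathbf E^1,\dots,\mathbf E^L$ independently and uniformly from $\mathcal X$. Define
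\[
C^L=C_{\mathbf E^L},\qquad C^l=(1-\delta)\,C_{\mathbf E^l}+\delta\,C^{l+1}\quad(1\le l<L).
\]
Each $C^l$ is the autocorrelation function of a finite spectrum. The levels $\mathbf E^l$ have weights at least $p$, and the remaining weight is at most $\delta$. Run on $C^l$, the protocol therefore identifies $\mathbf E^l$ with probability at least $2/3$.

Let $\Omega$ be the random set of times, which is independent of the layers. Let $S$ bound the number of shots, and put $\xi=1/(3S)$. Let $V$ consist of the real and imaginary parts of $C^1(t)$ for $t\in\Omega$, rounded to the nearest multiples of $\xi\delta^L$. Its conditional entropy satisfies
\[
\mathcal H(V\mid\Omega)\le2m\ln\frac3{\xi\delta^L}.
\]

Given $V$, $\Omega$ and $\mathbf E^1,\dots,\mathbf E^{l-1}$, subtract the known layers, divide by $\delta^{l-1}$ and project onto the unit disc. This determines $C^l$ on $\Omega$ to within $\xi$. Simulating the protocol with these values changes the distribution of its record by at most $S\xi/2=1/6$ in total variation. The simulation thus recovers $\mathbf E^l$ with probability at least $1/2$. Fano's inequality bounds the conditional mutual information:
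\[
I(\mathbf E^l;V\mid\Omega,\mathbf E^1,\dots,\mathbf E^{l-1})\ge\frac r2\ln M'-\ln2\ge\frac r2\ln\frac{M'}4 .
\]
Summing over $l$ with the chain rule gives
\[
\frac{Lr}2\ln\frac1{12r\eps}\le2m\Bigl(L\ln\frac1\delta+\ln\frac3\xi\Bigr).
\]
Dividing by $L$ and letting $L\to\infty$ proves the theorem. \qed

\end{document}
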